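# Weyl Law for Coherent Modes of Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of nonlinear coherent modes of a repulsive Bose gas in a cylindrical trap is studied by the minimax method. It is proved that the excitation energy of the mode $(n,m,j)$ lies between two absolute constants times the oscillator value $2n+\nu j$, for all quantum numbers, couplings, and anisotropies $\nu$. For high levels the proportionality factor is found exactly. It equals $1$ far above the Thomas–Fermi energy and $\pi\sqrt{10}/16$ far below it. These results yield an analytical formula for the spectrum whose error, relative to the Gross–Pitaevskii equation itself, is bounded uniformly in the coupling.

## 1. Introduction

A trapped Bose–Einstein condensate need not occupy the ground state. The Gross–Pitaevskii equation has infinitely many stationary solutions, the *nonlinear coherent modes*, and a resonant field can transfer the condensate between them [1]. The resonance frequencies are differences of eigenvalues of the nonlinear equation. They are distinct from the Bogolubov frequencies, which describe small oscillations about one mode.

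For a cylindrical trap, Yukalov, Yukalova, and Bagnato [2] obtained closed formulas for this spectrum at all quantum numbers and couplings. Their formulas interpolate the first order of optimized perturbation theory, and the quoted errors are measured against that approximation. More is known in special cases. Weak interaction was treated in Ref. [3]. In one dimension there are semiclassical quantization rules [4,5] and a rigorous construction of excited modes at strong coupling [6]. The Thomas–Fermi limit of the ground state is understood in detail [7], the first gap has been studied asymptotically and numerically [8], and many three-dimensional modes have been computed [9]. We know of no result that controls the three-dimensional spectrum for all levels and all couplings.

At strong coupling, the nodal lines of a mode are dark solitons, whose energy is a weighted length. Length has its own minimax spectrum [10,11], which obeys a Weyl law [12]. Chodosh and Mantoulidis [13] found the constant in that law for surfaces, and Gaspar and Guaraco [14,15] connected this spectrum with the Allen–Cahn energy. From these works we borrow cell counting, polynomial trial families, and the cutting and packing of domains. There, the interface width tends to zero before the level number grows.

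In the present paper we prove bounds that are uniform in all parameters of the trapped gas. We then derive a Weyl law in the joint limit of high level and strong coupling, and transfer it from the energies to the eigenvalues. It follows that transition frequencies remain bounded as the coupling $g$ grows, whereas the formulas of Ref. [2] make them grow as $g^{2/5}$.

## 2. Minimax Levels of Coherent Modes

In the oscillator units of Ref. [2], the modes satisfy

$$\Big(-\tfrac12\nabla^2+U+g|\psi|^2\Big)\psi=E\psi,\qquad U=\tfrac12(r^2+\nu^2z^2),\qquad \int|\psi|^2d\tau=1, \tag{1}$$

where $g\ge0$, $\nu>0$, and $d\tau=2\pi r\,dr\,dz$. We take $\psi=e^{im\varphi}f(r,z)$ with real $f$ and, without loss of generality, $m\geq0$. The linear operator acting on $f$ is

$$H=-\tfrac12\big(\partial_r^2+r^{-1}\partial_r+\partial_z^2\big)+V,\qquad V=U+\frac{m^2}{2r^2}. \tag{2}$$

Its eigenvalues are

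$$\lambda=\lambda_0+\Lambda,\qquad \lambda_0=m+1+\frac\nu2,\qquad \Lambda=2n+\nu j\qquad(n,j=0,1,\ldots). \tag{3}$$

Order the pairs $(n,j)$ by increasing $\Lambda$, breaking ties arbitrarily, and let $k=0,1,\ldots$ be the rank of $(n,j)$. For fixed $\nu$ and large $\Lambda$, one has $k\sim\Lambda^2/4\nu$.

The modes are the critical points, among normalized $f$, of the energy per atom

$$\mathcal E[f]=K+\int Uf^2d\tau+I,\qquad K=\tfrac12\int|\nabla\psi|^2d\tau,\qquad I=\frac g2\int f^4d\tau. \tag{4}$$

To enumerate them, we use the cohomological index $\operatorname{ind}A$ of a compact set $A=-A$ not containing zero [16]. This index is subadditive, does not decrease under odd continuous maps, and equals $k+1$ for the sphere $S^k$. In particular, if $\operatorname{ind}A>k$, every odd continuous map $A\to\mathbb R^k$ has a zero. Define

$$\mathcal E_{nmj}=\inf_{\operatorname{ind}A>k}\ \max_{f\in A}\mathcal E[f], \tag{5}$$

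where $A$ consists of normalized functions in the form domain of $H$.

This domain embeds compactly in $L^2\cap L^4$. Hence $\mathcal E$ satisfies the Palais–Smale condition and has Fredholm Hessians. Standard minimax theory [17,18], used in the same way in Theorem 3.3 of Ref. [14], then gives a solution of Eq. (1) with energy $\mathcal E_{nmj}$ and Morse index at most $k$. If two levels coincide, there are infinitely many solutions with that energy.

We denote by $E_{nmj}$ the eigenvalue of any solution with energy $\mathcal E_{nmj}$ and Morse index at most $k$. At $g=0$, one has $E_{nmj}=\mathcal E_{nmj}=\lambda$. For $g>0$, the labels $n,j$ specify the rank of a level rather than a nodal pattern.

The Thomas–Fermi eigenvalue and energy are

$$E_{TF}=\frac12\Big(\frac{15g\nu}{4\pi}\Big)^{2/5},\qquad \mathcal E_{TF}=\frac57E_{TF}. \tag{6}$$

Our aim is to prove the following two statements.

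**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $n,m,j,g,\nu$,*

$$c\Lambda\le\mathcal E_{nmj}-\mathcal E_{0m0}\le C\Lambda, \tag{7}$$

$$c\Lambda\le E_{nmj}-E_{TF}\le C\lambda. \tag{8}$$

**Theorem 2.** *Fix $m$ and $\nu$. Let $\Lambda\to\infty$, with $g$ allowed to vary. Then*

$$E_{nmj}=E_{TF}+(\theta+o(1))\Lambda,\qquad \mathcal E_{nmj}=\mathcal E_{0m0}+(\theta+o(1))\Lambda, \tag{9}$$

*where $\theta=1$ if $E_{TF}/\Lambda\to0$, and*

$$\theta=\kappa\equiv\frac{\pi\sqrt{10}}{16}\approx0.621\qquad\text{if}\quad\Lambda/E_{TF}\to0. \tag{10}$$

Below, $c$ and $C$ may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. The constants are absolute unless stated otherwise.

## 3. Nodeless Mode

### Energy and eigenvalue

Put $\rho_{TF}=(E_{TF}-U)_+$, so that $\int\rho_{TF}\,d\tau=g$. Completing the square gives, for normalized $f$,

$$g(\mathcal E[f]-\mathcal E_{TF})=gK+\int\Big[\tfrac12(gf^2-\rho_{TF})^2+(U-E_{TF})_+\,gf^2\Big]d\tau. \tag{11}$$

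Every solution satisfies $E=\mathcal E+I$ and the virial identity $\mathcal E=2K+\frac52I$. Therefore

$$E-E_{TF}=\tfrac75(\mathcal E-\mathcal E_{TF})-\tfrac45K,\qquad 0\le K\le\mathcal E-\mathcal E_{TF}. \tag{12}$$

The lowest level obeys

$$0\le\mathcal E_{0m0}-\mathcal E_{TF}\le\lambda_0. \tag{13}$$

For the upper bound we adapt the usual smoothing by a Gaussian. The substitution $f=r^m\zeta$ turns $H$ into an oscillator in $\mathbb R^{2m+2}\times\mathbb R$, with $\zeta$ radial in the first factor. Place the probability density $\rho_{TF}/g$ on a three-dimensional coordinate subspace containing the $z$ axis. Convolve it with the ground-state density of this oscillator, average over rotations of the first factor, and take $\zeta^2$ proportional to the result.

Convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ gives $K\le\lambda_0/2$. The trap energy exceeds its Thomas–Fermi value by $\lambda_0/2$. The term $I$ is $g/2\pi$ times the squared $L^2$ norm of the probability density of $(r^2,z)$. This density arises from the Thomas–Fermi one by a convolution in $\mathbb R^3$, followed by a convolution in the variable $r^2$. Neither operation increases the norm, which proves Eq. (13).

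By Eqs. (12) and (13), the bound (7) implies the bound (8).

### Factorization

For $\mu=\lambda_0+b$ with $b>0$, let $\eta=\eta_\mu$ be the positive solution of

$$H\eta+\eta^3=\mu\eta. \tag{14}$$

For this equation, a nonnegative subsolution lies below a positive supersolution, by the argument of Ref. [19]. Thus $\eta_\mu$ is unique and increases with $\mu$, and every real solution $u$ satisfies $|u|\le\eta_\mu$.

Put $\Omega[u]=\langle u,(H-\mu)u\rangle+\frac12\int u^4d\tau$. The Lassoued–Mironescu factorization [20], obtained by integrating by parts, reads

$$\Omega[\eta v]-\Omega[\eta]=F[v]\equiv\frac12\int\big[\eta^2|\nabla v|^2+\eta^4(1-v^2)^2\big]d\tau. \tag{15}$$

Hence, for $g=\int\eta^2d\tau$, the lowest mode is $\eta/\sqrt g$, with $E_{0m0}=\mu$ and $\lambda_0\le\mathcal E_{0m0}\le\lambda_0+b$. For every normalized $f=\eta v/\sqrt g$,

$$g(\mathcal E[f]-\mathcal E_{0m0})=F[v]. \tag{16}$$

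Truncating $v$ to $[-1,1]$ does not increase $F$. In the other direction, suppose that $|v|\le1$ and $\vartheta\equiv g^{-1}\int\eta^2(1-v^2)d\tau\le1/2$. Then $\tilde v=v/\sqrt{1-\vartheta}$ gives a normalized $f$. Since $1-\tilde v^2=(1-v^2-\vartheta)/(1-\vartheta)$,

$$F[\tilde v]\le(1-\vartheta)^{-2}\Big(F[v]+\tfrac12\vartheta^2\int\eta^4d\tau\Big). \tag{17}$$

### Size of the cloud

Introduce the lengths

$$\ell_r=\sqrt{1+b},\qquad \ell_z=\frac{\sqrt{\nu+b}}{\nu},\qquad \bar r=\sqrt m+\ell_r.$$

Let $S=r^2/2-m\ln r$, shifted to have minimum zero. Since $S''\ge1$, we have $\frac12(r-\sqrt m)^2\le S\le\frac12S'^2$. Take

$$\chi=e^{-T},\qquad T=\gamma S+\tfrac12\alpha z^2,\qquad \gamma=\sqrt{1+b^2}-b,\qquad \alpha=\sqrt{\nu^2+b^2}-b.$$

Using $1-\gamma^2=2b\gamma$ and $\nu^2-\alpha^2=2b\alpha$, we find

$$\frac{(H-\mu)\chi}{\chi}=b\gamma S'^2+b\alpha z^2-b-(1-\gamma)-\frac{\nu-\alpha}2\ \ge\ 2bT-\frac52b.$$

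Because $2T+e^{3/2-2T}\ge5/2$, the function $e^{3/4}\sqrt b\,\chi$ is a supersolution. Consequently,

$$\eta^2\le e^{3/2}\,b\,\exp\Big[-\frac{(r-\sqrt m)^2}{2\ell_r^2}-\frac{z^2}{2\ell_z^2}\Big]. \tag{18}$$

A subsolution is $\sqrt{b/3}\,\chi_1(r)\chi_2(z)$, with the following factors.

- For $b\le40$, take $\chi_1=e^{-S}$. Otherwise put $L=\sqrt b/7$ and $r_1=\sqrt m+L$, and take $\chi_1=\sqrt{r_1/r}\,\sin[\pi(r-r_1)/L]$ on $[r_1,r_1+L]$, zero elsewhere.
- For $b\le40\nu$, take $\chi_2=e^{-\nu z^2/2}$. Otherwise take $\chi_2=\cos(\pi\nu z/\sqrt b)$ on $|z|\le\sqrt b/2\nu$, zero elsewhere.

Indeed, both factors lie in $[0,1]$, and the first choices are exact oscillator ground states. The second choices raise $H(\chi_1\chi_2)/(\chi_1\chi_2)$ by at most $\pi^2/2L^2+8L^2\le b/3$ and $\pi^2\nu^2/2b+b/8\le b/3$, respectively.

Thus there is a rectangle $\mathcal R$, with sides $\asymp\ell_r$ and $\asymp\ell_z$, on which

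$$\eta^2\ge cb,\qquad r\asymp\bar r. \tag{19}$$

Equations (18) and (19) give

$$g\asymp b\,\bar r\,\ell_r\ell_z,\qquad \int\eta^4d\tau\le Cbg. \tag{20}$$

## 4. Bounds for Arbitrary Coupling

We now prove Eq. (7). We may assume $g>0$ and $\Lambda>0$.

### Lower bound

Since $\mathcal E_{nmj}\ge\lambda_0+\Lambda$ and $\mathcal E_{0m0}\le\lambda_0+b$, the claim holds for $b\le\Lambda/2$. Let $b>\Lambda/2$.

Divide $\mathcal R$ into $\lceil\Lambda/4\rceil\times\lceil\Lambda/2\nu\rceil$ equal cells. There are at most $k$ cells, because all pairs with $n'<\Lambda/4$ and $j'<\Lambda/2\nu$ precede $(n,j)$.

Each side of a cell is at most $C\sqrt b/\Lambda$. For the radial side, this follows from $\ell_r\le\sqrt{2b}$ when $b\ge1$, and from $\ell_r\le\sqrt{2/b}\le2\sqrt{2b}/\Lambda$ when $b<1$. For the axial side, use $\ell_z\le\sqrt{2b}/\nu$ when $b\ge\nu$, and $\ell_z\le\sqrt{2/b}$ when $b<\nu$.

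Let $\operatorname{ind}A>k$. For $f\in A$, truncate $v=\sqrt g f/\eta$ to $[-1,1]$ and put $G=v-v^3/3$. The integrals of $G$ over the cells are odd and continuous in $f$, so they all vanish for some $f\in A$. For this $f$, the $L^1$ Poincaré inequality on each cell gives

$$\int_{\mathcal R}|\nabla G|\,dr\,dz\ge\frac{c\Lambda}{\sqrt b}\int_{\mathcal R}|G|\,dr\,dz.$$

The density of $F$ is at least $\frac12\eta^3|\nabla G|+\frac14\eta^4(1-v^2)^2$. Also, $|G|+(1-v^2)^2\ge c$ for $|v|\leq 1$. Using Eqs. (19) and (20), we obtain

$$F[v]\ge c\,\bar r\,b\Lambda\int_{\mathcal R}\big[|G|+(1-v^2)^2\big]dr\,dz\ge cg\Lambda.$$

By Eq. (16), this is the lower bound in Eq. (7).

### Upper bound

First let $b\ge M\Lambda$, where $M\geq1$ is a large absolute constant. Consider the real polynomials $P(r,z)$ of degree at most $\Lambda/2$ in $r$ and at most $\Lambda/\nu$ in $z$. They form a space of dimension at least $k+1$.

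For $P\neq0$, let $v$ be $\operatorname{sign}P$ smoothed by an even mollifier of width $b^{-1/2}$. We smooth in $r$ only if $\Lambda\ge2$, and in $z$ only if $\Lambda\ge\nu$, since otherwise that variable does not occur in $P$. In each smoothed variable, the width is at most the corresponding length $\ell_r$ or $\ell_z$. The map $P\mapsto\eta v$ is odd and continuous into the form domain, and $|\nabla v|\le C\sqrt b$.

Put $\Theta=\exp(-|r-\sqrt m|/\ell_r-|z|/\ell_z)$. This weight changes by a bounded factor over the smoothing width, and Eq. (18) gives $r\eta^2\le Cb\bar r\,\Theta$. Counting the sign changes of $P$ on lines parallel to the axes, we bound the weighted variation by

$$\Pi\equiv\int\Theta\,|\nabla\operatorname{sign}P|\le C\Lambda\Big(\ell_z+\frac{\ell_r}\nu\Big)\le\frac{C\Lambda\,\ell_r\ell_z}{\sqrt b}.$$

Since $1-v^2\le2|v-\operatorname{sign}P|$, the elementary estimates for mollifiers yield

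$$\int\Theta|\nabla v|^2dr\,dz\le C\sqrt b\,\Pi,\qquad \int\Theta(1-v^2)\,dr\,dz\le\frac{C\Pi}{\sqrt b}.$$

Hence $F[v]\le Cg\Lambda$ and $\vartheta\le C\Lambda/b$. We choose $M$ so that $\vartheta\le1/2$. Equations (16) and (17) then give an odd image of $S^k$ on which $\mathcal E\le\mathcal E_{0m0}+C\Lambda$.

If $b<M\Lambda$, increase the coupling to the value $g'$ at which $b=M\Lambda$. The levels (5) are nondecreasing in the coupling, so

$$\mathcal E_{nmj}(g)\le\mathcal E_{nmj}(g')\le\lambda_0+(M+C)\Lambda\le\mathcal E_{0m0}(g)+(M+C)\Lambda.$$

This proves Theorem 1.

## 5. Strong-Coupling Weyl Law

In this section and the next, $m$ and $\nu$ are fixed, and constants may depend on them.

Put $a=\mu-U$. For large $\mu$,

$$\eta^2\le a_++C\mu^{1/3}\ \ \text{everywhere},\qquad \eta^2\ge a-C\mu^{1/3}\ \ \text{for } r\ge\tfrac12. \tag{21}$$

To check this, take a ball of radius $\rho=\mu^{-1/6}$ about a point $x\in\mathbb R^3$. The function $a_+$ varies by $O(\mu^{1/3})$ in the ball. There, $y=(\eta^2-\sup a_+)_+$ satisfies $\nabla^2y\ge4y^2$. Comparison with $C\rho^2/(\rho^2-|x'-x|^2)^2$ gives $y(x)\le C\rho^{-2}$, which is the upper bound.

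For the lower bound, take the first Dirichlet eigenfunction of the ball with squared maximum $\inf(\mu-V)-\pi^2/2\rho^2$. Whenever this number is positive, the eigenfunction is a subsolution.

Equations (11)–(13) also give

$$\int\eta^2d\tau=\frac{16\sqrt2\,\pi}{15\nu}\,\mu^{5/2}\big(1+O(\mu^{-1})\big),\qquad \int_{a<0}\big(\eta^4+|a|\eta^2\big)d\tau\le C\mu^{5/2}. \tag{22}$$

Now let $\mu=E_{0m0}$, with $\Lambda\to\infty$ and $\Lambda/\mu\to0$. Define

$$w=2\pi r\,a_+^{3/2},\qquad W=\int_{r>0}w^2\,dr\,dz=\frac{\pi^3\mu^5}{5\nu}. \tag{23}$$

We shall show that

$$g(\mathcal E_{nmj}-\mathcal E_{0m0})=(1+o(1))\,\tfrac43\sqrt{\pi kW}. \tag{24}$$

Substituting Eqs. (22), (23), and $k\sim\Lambda^2/4\nu$ gives

$$\frac{4\sqrt{\pi kW}}{3g}\sim\frac{5\pi}{4\sqrt{10}}\sqrt{k\nu}\sim\kappa\Lambda.$$

Thus Eq. (24) is the strong-coupling energy statement of Theorem 2. Below, $\delta>0$ is small and fixed, and is sent to zero last.

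### Lower bound

On the flat torus of unit area, let $c_\varepsilon(p)$ be the minimax value of

$$J_\varepsilon[v]=\int\Big[\frac\varepsilon2|\nabla v|^2+\frac1{2\varepsilon}(1-v^2)^2\Big]dx$$

over sets of index greater than $p$. We use two published results on the widths $\omega_p$ of this torus:

$$\liminf_{\varepsilon\to0}c_\varepsilon(p)\ge\tfrac43\,\omega_p,\qquad \lim_{p\to\infty}\frac{\omega_p}{\sqrt p}=\sqrt\pi. \tag{25}$$

The first is Theorem 6.1 of Ref. [14], with surface tension $\int_{-1}^1(1-v^2)dv=4/3$; see also Section 2.4 of Ref. [13]. The second is the Weyl law [12] with the constant of Ref. [13].

Let $|v|\le1$ on the unit square. Multiplying $v$ by $\min(1,\varepsilon^{-1}\operatorname{dist}(x,\text{boundary}))$ produces a function on the torus with energy at most $(1+\delta)J_\varepsilon[v]+C/\delta$. This operation is odd and continuous. By Eq. (25), we can therefore fix $p$ so large that, for all sufficiently small $\varepsilon$, every compact symmetric set of such functions satisfying

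$$J_\varepsilon[v]\le(1-3\delta)\,\tfrac43\sqrt{\pi p} \tag{26}$$

has index at most $p$.

Choose disjoint closed squares $Q_i$ inside $\{r>0,\ a>0\}$, obtained from a fixed finite family by the dilation $\sqrt\mu$. Let $r_i$ and $\eta_i$ be the minima of $r$ and $\eta$ on $Q_i$, and put $w_i=2\pi r_i\eta_i^3$. By Eq. (21), the family can be chosen so that

$$W'\equiv\sum_iw_i^2|Q_i|\ge(1-\delta)W.$$

Set $t=\sqrt{pW'/k}$, and fit into each $Q_i$ a maximal grid of square cells of side $t/w_i$. These sides are of order $\sqrt\mu/\Lambda$. Hence the total number of cells is at most $k/p$ and is asymptotic to $k/p$.

After rescaling a cell to the unit square, its contribution to $F$ is at least $tJ_{\varepsilon_i}$, where

$$\varepsilon_i=\frac{w_i}{\eta_it}=O(\Lambda/\mu)\to0.$$

Let $\operatorname{ind}A>k$, and truncate $v$ as before. For each cell, the subset of $A$ on which Eq. (26) holds has index at most $p$. By subadditivity, these subsets cannot cover $A$. Some $f\in A$ therefore violates Eq. (26) on every cell, and for it

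$$F[v]\ge(1-o(1))\,\frac kp\,t\,(1-3\delta)\,\tfrac43\sqrt{\pi p}=(1-o(1))(1-3\delta)\,\tfrac43\sqrt{\pi kW'}.$$

This is the lower bound in Eq. (24).

### Upper bound

We transplant polynomials from a sphere, where they are known to be optimal [13].

Cover $\{r\ge0,\ U\le(1+\delta)\mu\}$ by squares $Q_i$ of a grid of mesh $\delta\sqrt\mu$ in the half-plane. This time put

$$r_i=\max_{Q_i}r,\qquad \eta_i^2=\max_{Q_i}a_++\delta\mu,\qquad w_i=2\pi r_i\eta_i^3.$$

Then $\eta\le\eta_i$ on $Q_i$ for large $\mu$, and $\sum w_i^2|Q_i|=(1+O(\delta))W$.

Magnify each $Q_i$ by the factor $w_i$, and cut the magnified squares into small square cells of nearly equal size. These cells can be placed disjointly on a round sphere of area $(1+O(\delta))W$ by smooth maps that do not shorten curves. To do so, cover all but a fraction $\delta$ of the sphere by finitely many disjoint, nearly flat caps, and rule each cap by a fine grid. The construction is homogeneous in $\mu$, so the number of cells depends only on $\delta$.

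Polynomials of degree at most $d=\lfloor\sqrt k\rfloor$ on the sphere form a space of dimension $(d+1)^2\ge k+1$. Pull a nonzero polynomial $P$ back to each original cell $Q\subset Q_i$, and set $\Gamma_Q=\partial Q\cup\{P=0\}$.

Almost every great circle contains at most $2d$ zeros of $P$. By Crofton's formula, the zero set on the sphere has length at most $d\sqrt{\pi\cdot\text{area}}$. It has $O(d^2)$ components, by stereographic projection and Milnor's bound [21]. If $n_Q$ is the number of components of $\Gamma_Q$, then

$$\sum_Qw_i|\Gamma_Q|\le(1+O(\delta))\sqrt{\pi kW}+C_\delta\mu^{5/2},\qquad \sum_Qn_Q\le C_\delta k. \tag{27}$$

Choose a smooth odd profile $q$, concave on $[0,\infty)$ and equal to $1$ on some $[L,\infty)$, such that

$$\sigma\equiv\tfrac12\big[q'^2+(1-q^2)^2\big]\le2,\qquad \int_{\mathbb R}\sigma\le\tfrac43+\delta.$$

Such a profile is obtained by approximating $\tanh$. The function $\sigma$ is nonincreasing on $[0,\infty)$.

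The signed distance to $\Gamma_Q$ is not continuous in $P$, so we modify it. Put $\epsilon=\delta/\eta_i$. Mollify $\operatorname{sign}P$ on $Q$ at scale $\epsilon$. Multiply it by a cutoff that vanishes outside $Q$ and within $\epsilon$ of $\partial Q$, and equals $1$ at depth $2\epsilon$. Call the result $h$, and define

$$s_0(x)=\operatorname{sign}h(x)\,\inf_y\Big\{|x-y|+\frac{L+1}{\eta_i}|h(y)|\Big\}.$$

The function $s_0$ is 1-Lipschitz, because a segment joining points of opposite sign contains a zero of $h$. It depends continuously on $h$ in the uniform norm, because $|s_0|\le(L+1)|h|/\eta_i$ controls the points where the sign changes.

Let $s$ be $s_0$ mollified at scale $\epsilon$. Then $s=0$ on $\partial Q$ and $|\nabla s|\le1$. Since $|h|=1$ at points of $Q$ at distance $2\epsilon$ or more from $\Gamma_Q$,

$$\eta_i|s(x)|\ge\min\{L,\ \eta_i\operatorname{dist}(x,\Gamma_Q)-3\delta\}.$$

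Set $v=q(\eta_is)$ on each cell, and $v=0$ outside the cells. The map $P\mapsto\eta v$ is odd and continuous into the form domain.

The $\rho$-neighbourhood of $\Gamma_Q$ has area at most $2\rho|\Gamma_Q|+\pi\rho^2n_Q$. Integrating the monotone function $\sigma$ by layers, we bound the contribution of $Q$ to $F$ by

$$2\pi r_i\eta_i^4\int_Q\sigma(\eta_i|s|)\,dr\,dz\le\big(\tfrac43+C\delta\big)w_i|\Gamma_Q|+C_\delta\,n_Q\,\mu^{3/2}.$$

The exterior contributes $O(g)$, by Eq. (22). The same area bound, together with Eq. (22), gives $\vartheta\le C_\delta\Lambda/\mu$. Equations (17) and (27) now yield

$$F[\tilde v]\le\big(\tfrac43+O(\delta)\big)\sqrt{\pi kW}+C_\delta\,g\big(1+\Lambda^2/\mu\big).$$

The last term is $o(g\Lambda)$. This completes the proof of Eq. (24).

## 6. Asymptotic Eigenvalues

Let $f$ be the mode with eigenvalue $E=E_{nmj}$, and put $u=\sqrt g\,f$. Its Morse index under the normalization constraint is at most $k$. Hence the operator

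$$\mathcal L=H+3u^2-E$$

has at most $k+1$ negative eigenvalues.

### Weak coupling

Suppose $\Lambda\to\infty$ and $E_{TF}/\Lambda\to0$, that is, $g=o(\Lambda^{5/2})$. Fix $\delta>0$, and tile the region $r\ge\beta\sqrt\Lambda$ by squares of side $\beta\sqrt\Lambda$.

On each square $Q$, take the Dirichlet sine products, multiplied by $r^{-1/2}$, whose wave vectors $\xi$ satisfy

$$\tfrac12|\xi|^2+\max_QV\le(1+\delta)\Lambda.$$

After normalization they form an orthonormal system $\{\phi_i\}$, and $H\le(1+\delta)\Lambda$ on its span. As $\Lambda\to\infty$ and then $\beta\to0$, their number is asymptotic to

$$\frac1{2\pi}\int_{r>0}\big[(1+\delta)\Lambda-U\big]_+dr\,dz=\frac{(1+\delta)^2\Lambda^2}{4\nu}.$$

Fix $\beta$ so that this number exceeds $(1+\delta)k$ for large $\Lambda$.

Pointwise, $\sum\phi_i^2\le C\Lambda/r\le C_\beta\sqrt\Lambda$. The trace of $3u^2$ on the span is therefore at most $C_\beta g\sqrt\Lambda$. Consequently, $3u^2\le\delta\Lambda$ on a subspace of codimension at most $C_\beta g/(\delta\sqrt\Lambda)=o(k)$.

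If $E>(1+2\delta)\Lambda$, then $\mathcal L$ is negative on this subspace, whose dimension exceeds $k+1$. This is impossible. Thus

$$\lambda\le\mathcal E_{nmj}\le E_{nmj}\le(1+o(1))\Lambda.$$

Together with Eq. (13), this proves Theorem 2 for $\theta=1$.

### Strong coupling

Suppose $\Lambda\to\infty$ and $\Lambda/E_{TF}\to0$. We now take $\mu=E_{nmj}$, $\eta=\eta_\mu$, and $u=\eta v$. Then $|v|\le1$ and

$$-\tfrac12\operatorname{div}(\eta^2\nabla v)=\eta^4v(1-v^2). \tag{28}$$

Put $g'=\int\eta^2d\tau$. By Theorem 1 and Eq. (22), $g'-g=O(g\Lambda/\mu)$. Using Eqs. (13) and (15), with $d(g\mathcal E_{TF})/dg=E_{TF}$, we obtain

$$F[v]=g(\mathcal E_{nmj}-\mathcal E_{TF})+\int_g^{g'}\big[\mu-E_{TF}(x)\big]dx+O(g)=(\kappa+o(1))\,g\Lambda. \tag{29}$$

Here the integral is $O(g\Lambda^2/\mu)$, and the last equality uses Eq. (24).

We claim that the two terms of $F$ are asymptotically equal:

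$$F_1\equiv\tfrac12\int\eta^2|\nabla v|^2d\tau=\big(\tfrac12+o(1)\big)F[v]. \tag{30}$$

The argument follows the scheme of Hutchinson and Tonegawa [22], with the Morse index replacing their bound on the interface energy. Define the bulk $B=\{r\ge1,\ a\ge\mu^{2/3}\}$, fix $\delta\le1/2$, and consider four regions.

*Outside the bulk.* By Eqs. (21) and (22), the integral of $\eta^4$ over $\{r\le2\}\cup\{a\le2\mu^{2/3}\}$ is $O(g)$. Take a cutoff $\chi$ supported in this set, equal to $1$ outside $B$, with $|\nabla\chi|\le C$. Testing Eq. (28) with $\chi^2v$ gives

$$\tfrac14\int\chi^2\eta^2|\nabla v|^2d\tau\le\int\big(\chi^2\eta^4+\eta^2|\nabla\chi|^2\big)d\tau=O(g).$$

So this region contributes $O(g)=o(F)$.

*Points with $|v|>1-\delta$.* Let $\zeta$ be odd and piecewise linear, interpolating $\zeta(0)=0$, $\zeta(1-\delta)=\delta$, and $\zeta(1)=0$. Testing Eq. (28) with $\zeta(v)$ gives

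$$\int_{|v|>1-\delta}\Big[\tfrac12\eta^2|\nabla v|^2+\eta^4|v|(1-|v|)(1-v^2)\Big]d\tau\le\frac{\delta F}{1-\delta}.$$

Hence this region contributes at most $4\delta F$.

*Unstable points.* Fix $L$. Call $x\in B$ unstable if the form of $\mathcal L$ is negative on some function supported in the disk of radius $L/\sqrt{a(x)}$ about $x$ in the $(r,z)$ plane. At most $k+1$ such disks are disjoint. By the Vitali covering lemma, the unstable points are covered by at most $k+1$ disks enlarged fivefold.

On these disks, Eq. (21) and interior elliptic estimates bound the density of $F$ by $Ca(x)^2$. Their total contribution is at most

$$CL^2k\,\mu^{3/2}=O(L^2g\Lambda^2/\mu)=o(F).$$

*Stable points.* If $L$ is chosen large enough, then for all large $\mu$,

$$\big|\eta^2|\nabla v|^2-\eta^4(1-v^2)^2\big|\le\delta^3\eta^4 \tag{31}$$

at every stable point of $B$.

Suppose otherwise, and take a sequence of violating points $x$ with $L\to\infty$ and $\mu\to\infty$. Rescale lengths by $\sqrt{a(x)}$ about $x$, and divide $u$ and $\eta$ by $\sqrt{a(x)}$. By Eq. (21) and elliptic estimates, the rescaled $\eta$ tends to $1$ locally in $C^1$. Along a subsequence, the rescaled $u$ tends to a bounded stable solution of

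$$-\tfrac12\nabla^2Y+Y^3=Y\qquad\text{in }\mathbb R^2.$$

Bounded stable solutions in the plane depend on one variable [23]. They are therefore the constants $\pm1$ or planar $\tanh$ profiles. All of these satisfy $|\nabla Y|=1-Y^2$, a contradiction.

At stable points with $|v|\le1-\delta$, the right side of Eq. (31) is at most $\delta\eta^4(1-v^2)^2$. Combining the four regions gives $|2F_1-F|\le(C\delta+o(1))F$, which proves Eq. (30).

Finally, write

$$(\nabla u,\ mu/r)=(\eta\nabla v,\ 0)+v\,(\nabla\eta,\ m\eta/r).$$

The nodeless mode has kinetic energy at most $\lambda_0$, by Eqs. (12) and (13). Since $|v|\le1$, it follows that $|\sqrt{gK}-\sqrt{F_1}|\le\sqrt{g'\lambda_0}$. Thus $K=(\kappa/2+o(1))\Lambda$, and Eq. (12) gives

$$E_{nmj}-E_{TF}=\big(\tfrac75\kappa-\tfrac25\kappa+o(1)\big)\Lambda=(\kappa+o(1))\Lambda.$$

This completes the proof of Theorem 2.

## 7. Analytical Formula for Spectrum

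The two limits can be joined by a single root, in the spirit of the approximants of Ref. [2]:

$$E^*_{nmj}=\Big(E_{TF}^2+\frac{\pi\sqrt{10}}{8}\,E_{TF}\,\lambda+\lambda^2\Big)^{1/2},\qquad \lambda=2n+|m|+1+\nu\Big(j+\frac12\Big). \tag{32}$$

This expression is exact at $g=0$ and lies between $E_{TF}+\kappa\lambda$ and $E_{TF}+\lambda$. By Theorem 1,

$$|E_{nmj}-E^*_{nmj}|\le C\lambda \tag{33}$$

for all parameters, with an absolute constant. In particular, the relative error tends to zero whenever $\lambda/E_{TF}\to0$. By Theorem 2, the error improves to $o(\lambda)$ in both high-level regimes.

The comparison with Ref. [2] is clearest for modes whose identification does not depend on the ordering of levels. For the nodeless vortex modes, the strong-coupling limit of that paper, divided by $E_{TF}$, is approximately

$$1.02\,\Big[(|m|+1)\,4^{-|m|}\binom{2|m|}{|m|}\Big]^{2/5}.$$

This ratio grows as $|m|^{1/5}$. By Eq. (8), the true limit is $1$ for every $m$.

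For the dipole mode, Ref. [2] gives $E_{001}/E_{000}\to(3\sqrt3/4)^{2/5}\approx1.11$, so that the transition frequency grows as $g^{2/5}$. The true dipole mode is the minimizer of $\mathcal E$ among functions odd in $z$. The trial function of Section 4 with $P=z$ shows that, for large $g$, its energy is at most $\mathcal E_{000}+C\nu$. By Eqs. (12) and (13), its transition frequency stays bounded, in agreement with the asymptotic study [8].

More generally, Theorem 1 gives $|E_{nmj}-E_{000}|\le C\lambda$ for every minimax mode and every coupling.

## 8. Conclusion

The minimax spectrum of coherent modes in a cylindrical trap has been bounded for all quantum numbers, repulsive couplings, and anisotropies. Interaction raises the whole spectrum by about the Thomas–Fermi energy, but changes the excitation energies within each azimuthal sector only by a bounded factor. For high levels, this factor tends to $1$ far above the Thomas–Fermi energy and to $\pi\sqrt{10}/16$ far below it. The latter value is independent of the vorticity and the trap shape.

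The absolute constants of Theorem 1 have not been evaluated. For low levels, and in the crossover $\Lambda\asymp E_{TF}$, the accuracy proved for formula (32) is only that of Eq. (33). Finding the exact crossover function, and the nodal patterns of the minimax modes, remains open.
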